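\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ql}{\bar{\mathbb{Q}}_{l}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\Def}{\mathrm{Def}}

\begin{document}

\title{The action of monodromy on degenerations with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove new cases of the weight-monodromy conjecture in mixed characteristic. Let $X$ be a smooth projective variety of dimension $n$ over a $p$-adic field, with a projective model whose special fiber $Y$ has isolated singularities of any type. We show that the powers $N^{j}$ of the monodromy operator induce the predicted isomorphisms for all $j\neq1$, and that for $j=1$ the kernel has dimension at most $b_{n+1}(Y)-b_{n+1}(X)$. When this number is zero, the conjecture holds for $X$ and the Weil-Deligne representations attached to $X$ are independent of $l\neq p$. We also give a criterion in terms of ample divisors, which makes no assumption on the reduction of a threefold. Neither result uses a semistable model. The input is Scholze's theorem for complete intersections.
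\end{abstract}

\section{Introduction}

The subject of this paper is the purity of the Weil-Deligne representations attached to a variety with bad reduction. Let $K/\mathbb{Q}_{p}$ be a finite extension with residue field $\mathbb{F}$, and let $l\neq p$ be a prime. For a variety over $K$ or $\mathbb{F}$, we write $H^{i}$ for its geometric \'etale cohomology with coefficients in $\Ql$.

\begin{thm}\label{main}
Let $\mathcal{X}$ be a flat projective $\OK$-scheme of pure relative dimension $n\geq1$, which is smooth over $\OK$ outside a finite set of closed points. Let $X$ be its generic fiber and $Y$ its special fiber, and set
\[
\delta=\dim H^{n+1}(Y)-\dim H^{n+1}(X).
\]
\begin{enumerate}
\item The integer $\delta$ is non-negative and independent of $l$. For $i\neq n$, the representation $H^{i}(X)$ is unramified and pure of weight $i$.
\item The map
\[
N^{j}:H^{n}(X)_{n+j}\to H^{n}(X)_{n-j}(-j)
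\]
is an isomorphism for all $j\geq2$. For $j=1$, its kernel has dimension at most $\delta$.
\item If $\delta=0$, then the weight-monodromy conjecture holds for $X$. Moreover, for each $i$ the isomorphism class of $\iota_{l}WD(H^{i}(X))^{F-ss}$ is independent of $l$ and of the isomorphism $\iota_{l}:\Ql\to\mathbb{C}$.
\end{enumerate}
\end{thm}

Here $V_{w}$ is the part of a Weil-Deligne representation $V$ on which Frobenius has weight $w$. One calls $V$ \emph{pure of weight $i$} if $N^{j}:V_{i+j}\to V_{i-j}(-j)$ is an isomorphism for all $j\geq0$. Deligne's weight-monodromy conjecture asserts that $H^{i}(X)$ is pure of weight $i$ for every $i$.

The singularities of $Y$ need not be complete intersections, the scheme $\mathcal{X}$ need not be regular, and wild ramification is allowed. The condition $\delta=0$ follows from conditions on $Y$ alone.

\begin{cor}\label{special fiber}
In the situation of Theorem \ref{main}, assume one of the following:
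\begin{itemize}
\item for each singular point $y$, the local cohomology $H_{y}^{n}(Y)$ has no Frobenius eigenvalue of weight $n-1$ (for example, $Y$ is a $\Ql$-homology manifold);
\item the cup product $H^{n-1}(Y)\to H^{n+1}(Y)(1)$ with some ample class is surjective.
\end{itemize}
Then $\delta=0$, and so the weight-monodromy conjecture holds for $X$.
\end{cor}

The same method gives a criterion in which no integral model appears.

\begin{thm}\label{divisors}
Let $X/K$ be smooth and projective of pure dimension $n\geq1$. Let $D_{1},\dots,D_{m}$, with $m\geq1$, be smooth ample divisors on $X$ satisfying
\begin{itemize}
\item the weight-monodromy conjecture holds for each $D_{a}$;
\item the representations $WD(H^{n-1}(D_{a})/H^{n-1}(X))^{F-ss}$ have no non-zero direct summand common to all $a$.
\end{itemize}
Then the weight-monodromy conjecture holds for $X$.
\end{thm}

The first condition is automatic for $n=3$. If the $D_{a}$ have good reduction, it is automatic in every dimension, and the second condition then says that $m$ characteristic polynomials of Frobenius have no common root.

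The weight-monodromy conjecture is known for surfaces, by Rapoport-Zink \cite{RZ} and de Jong \cite{dJ}, and for set-theoretic complete intersections in smooth projective toric varieties, by Scholze \cite{Sch}. T.~Ito proved it for certain semistable threefolds \cite{It1} and for varieties uniformized by Drinfeld spaces \cite{It2}. Recent results cover hyper-K\"ahler varieties \cite{IZ} and semistable models whose log special fiber lifts to characteristic zero \cite{Na}. Its relation to hyperplane sections has been studied by M.~Saito \cite{MS} and by Esnault-Kerz \cite{EK}. For unitary Shimura varieties, Taylor-Yoshida \cite{TY} and Caraiani \cite{C} prove the purity of the part of the cohomology attached to a cuspidal representation, and deduce local-global compatibility. They compute the monodromy filtration on the nearby cycles of an explicit model, and then show that the relevant cohomology of each stratum lies in the middle degree.

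The condition $\delta=0$ plays the role of that vanishing statement. For an arbitrary singularity there is no explicit description of the nearby cycles, and we avoid needing one. Our aim was the weight-monodromy conjecture for all varieties, and we fall short of it. Even for isolated singularities, the case $j=1$, $\delta>0$ is not settled here.

The argument runs as follows. Let $D$ be a smooth ample divisor and let $U=X\setminus D$. We replace $U$ by an affine variety with stably trivial tangent bundle, using operations which retain $H_{c}^{n}(U)$ up to the appropriate Tate twist. The new variety is a complete intersection. A small $p$-adic perturbation of its equations embeds this twist of $H_{c}^{n}(U)$ in the middle cohomology of a smooth projective complete intersection, which is pure by Scholze's theorem. It follows that any class in $H^{n}(X)$ which violates purity is detected in $H^{n-1}(D)/H^{n-1}(X)$. Varying $D$, in the spirit of Deligne's gcd theorem \cite[4.5]{D}, gives Theorem \ref{divisors}. When $Y$ has isolated singularities, the class so obtained extends to the smooth locus of $Y$, and this gives Theorem \ref{main}.

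\section{Weil-Deligne representations}

We identify an $l$-adic representation of $G_{K}$ with its Weil-Deligne representation, and write the monodromy operator as $N:V\to V(-1)$. All representations below are subquotients of the cohomology, possibly with compact supports, of varieties. By \cite{D,RZ,dJ}, the eigenvalues of a lift of geometric Frobenius are Weil numbers. This gives a decomposition $V=\bigoplus_{w}V_{w}$, which is stable under the Weil group $W_{K}$ and exact in $V$.

\begin{defn}
Given an integer $n$, we set for $j\geq1$
\[
\Def_{j}^{n}(V)=\ker\left(N^{j}:V_{n+j}\to V_{n-j}(-j)\right).
\]
\end{defn}

The dimension of $\Def_{j}^{n}(V)$ does not change under a finite extension of $K$. It is zero if $V(-d)$ embeds in a pure representation of weight $n+2d$. If $X$ is smooth and projective of dimension $n$, Poincar\'e duality gives $\dim H^{n}(X)_{n+j}=\dim H^{n}(X)_{n-j}$. Thus $N^{j}$ is an isomorphism between these two spaces if and only if $\Def_{j}^{n}(H^{n}(X))=0$.

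\begin{lem}\label{extension}
Let $0\to A\to B\to V\to C$ be an exact sequence with $\Def_{j}^{n}(B)=\Def_{j}^{n}(C)=0$. Then each $x\in\Def_{j}^{n}(V)$ lifts to some $\tilde{x}\in B_{n+j}$, and $x\mapsto N^{j}\tilde{x}$ defines a $W_{K}$-equivariant injection
\[
\Def_{j}^{n}(V)\hookrightarrow(A_{n-j}/N^{j}A_{n+j})(-j).
\]
\end{lem}

\begin{proof}
The image of $x$ in $C$ lies in $\Def_{j}^{n}(C)=0$, so a lift $\tilde{x}$ exists. It is unique up to $A_{n+j}$, and $N^{j}\tilde{x}$ lies in $A_{n-j}(-j)$ because $N^{j}x=0$. If $N^{j}\tilde{x}=N^{j}a$ with $a\in A_{n+j}$, then $\tilde{x}-a\in\Def_{j}^{n}(B)=0$, and so $x=0$.
\end{proof}

For an irreducible representation $\sigma$ of $W_{K}$, let $\mathrm{Sp}_{s}(\sigma)$ be the indecomposable Weil-Deligne representation on $\sigma\oplus\sigma(-1)\oplus\dots\oplus\sigma(1-s)$.

\begin{lem}\label{strings}
Let $A$ be pure of weight $n-1$ and let $\sigma$ be an irreducible constituent of $A_{n-j}/N^{j}A_{n+j}$. Then $\mathrm{Sp}_{j}(\sigma)$ is a direct summand of $A^{F-ss}$.
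\end{lem}

\begin{proof}
By purity, $A^{F-ss}$ is a direct sum of representations $\mathrm{Sp}_{s}(\tau)$ with weights $n-s,n-s+2,\dots,n+s-2$. The weight $n-j$ occurs in such a summand only if $s\geq j$ and $s\equiv j\pmod{2}$. If $s\geq j+2$, the weight $n+j$ occurs as well, and $N^{j}$ maps onto the part of weight $n-j$. So only the summands with $s=j$ contribute to the quotient, and each of them contributes $\tau$.
\end{proof}

\section{The cohomology of affine varieties}

In this section, all varieties are over $K$ and are of pure dimension.

\begin{prop}\label{embedding}
Let $U$ be smooth and affine of dimension $n\geq1$. There exist a finite extension $K'/K$, an integer $d\geq0$, a smooth complete intersection $Z$ of dimension $n+2d$ in a projective space over $K'$, and a $G_{K'}$-equivariant injection
\[
H_{c}^{n}(U)(-d)\hookrightarrow H^{n+2d}(Z).
\]
\end{prop}

Theorem 9.6 of \cite{Sch} proves the weight-monodromy conjecture for every smooth, geometrically connected, set-theoretic complete intersection in a smooth projective toric variety. Applying it to $Z$, we obtain the statement that we will use.

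\begin{cor}\label{affine}
For $U$ as above, $\Def_{j}^{n}(H_{c}^{n}(U))=0$ for all $j\geq1$.
\end{cor}

\subsection{Trivializing the tangent bundle}

\begin{defn}
Let $\pi:U'\to U$ be a morphism of smooth affine varieties, with $\dim U=n$. We call $\pi$ \emph{admissible} if $\dim U'=n+2d$ for some $d\geq0$ and there is a $G_{K}$-equivariant injection $H_{c}^{n}(U)(-d)\hookrightarrow H_{c}^{n+2d}(U')$.
\end{defn}

A composite of admissible morphisms is admissible. Let $\tilde{K}_{0}(U)=K_{0}(U)/\mathbb{Z}[\mathcal{O}_{U}]$ and set
\[
\tau(\pi)=[T_{U'}]-\pi^{*}[T_{U}]\in\tilde{K}_{0}(U').
\]
We use two classical constructions: the affine form of the splitting principle, and cyclic covers.

\begin{lem}\label{constructions}
Let $U$ be smooth and affine.
\begin{enumerate}
\item Let $E$ be a vector bundle of rank $r$ on $U$. There is an admissible $\pi:U'\to U$ such that $\pi^{*}E$ is a direct sum of line bundles and $\tau(\pi)=\pi^{*}[E\otimes E^{\vee}]$.
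\item Let $M$ be a line bundle on $U$ and let $m\geq1$. There is an admissible $\pi:U'\to U$ with $\tau(\pi)=\pi^{*}([M]-[M^{m}])$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, let $U'$ parametrize the ordered decompositions of $E$ into $r$ lines. It is a Zariski locally trivial bundle over $U$ with fiber $GL_{r}/\mathbb{G}_{m}^{r}$. So it is smooth and affine, of relative dimension $2d$ with $d=r(r-1)/2$. Its relative tangent bundle is the quotient of $\pi^{*}(E\otimes E^{\vee})$ by the trivial subbundle spanned by the $r$ projectors, which gives the formula for $\tau(\pi)$. The map from $U'$ to the bundle $\mathrm{Fl}(E)$ of complete flags is Zariski locally trivial with fiber $\mathbb{A}^{d}$. Hence
\[
H_{c}^{n+2d}(U')\simeq H_{c}^{n}(\mathrm{Fl}(E))(-d),
\]
and this contains $H_{c}^{n}(U)(-d)$ by the projective bundle formula.

For the second part, note that $M^{m}$ is globally generated. By Bertini's theorem in characteristic zero, it has a section $s$ which is transverse to the zero section. Let $U'$ be the hypersurface $y^{m}=s$ in the total space of $M$. It is smooth, with normal bundle $\pi^{*}M^{m}$, which gives the formula for $\tau(\pi)$. It is finite and flat of degree $m$ over $U$, so the trace map shows that $\pi^{*}$ is injective on $H_{c}^{n}$.
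\end{proof}

Taking $E=\mathcal{O}_{U}\oplus M$ in the first part, we get $\tau(\pi)=\pi^{*}([M]+[M^{-1}])$. The next lemma says that these classes, together with those of the second part, can cancel any line bundle.

\begin{lem}\label{monoid}
Let $e\geq0$ and let $\Lambda$ be the quotient of the additive group of $\mathbb{Z}[x]/(x-1)^{e+1}$ by $\mathbb{Z}\cdot1$. Let $S\subset\Lambda$ be the submonoid generated by the elements
\[
x^{a}+x^{-a}\quad\mbox{and}\quad x^{a}-x^{am},\qquad a\in\mathbb{Z},\ m\geq1.
\]
Then $-x\in S$.
\end{lem}

\begin{proof}
Let $\lambda:\Lambda\to\mathbb{R}$ be a homomorphism which is non-negative on $S$. The function $P(a)=\lambda(x^{a})$ on $\mathbb{Z}$ is a polynomial, and $P(0)=0$. The inequalities $P(m)\leq P(1)$ and $P(-m)\leq P(-1)$ show that $P$ is bounded above. The inequality $P(a)\geq-P(-a)$ then shows that it is bounded below. So $P=0$, and $\lambda=0$.

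It follows that the convex cone generated by $S$ is all of $\Lambda\otimes\mathbb{R}$. For $s\in S$, we can therefore write $-s$ as a non-negative combination of linearly independent elements of $S$. The coefficients are rational. Since $\Lambda$ is torsion-free, $-ks\in S$ for some $k\geq1$, and then $-s=(k-1)s+(-ks)\in S$. Thus $S$ is a subgroup.

In $\Lambda/S$ we have $x^{m}=x$ for all $m\geq1$. Expanding the relation $(1-x)^{e+1}=0$ gives $x=1$ in $\Lambda/S$, and $1$ is zero in $\Lambda$. So $x\in S$, and hence $-x\in S$.
\end{proof}

\begin{prop}\label{ci}
For every smooth affine $U$ there is an admissible $U'\to U$ such that $U'$ is a scheme-theoretic complete intersection in an affine space.
\end{prop}

\begin{proof}
Apply the first part of Lemma \ref{constructions} to $E=T_{U}$. This gives an admissible $U_{1}\to U$ for which $[T_{U_{1}}]$ is a sum of classes of line bundles $L$. For each of them, $([L]-1)^{e+1}=0$ in $K_{0}(U_{1})$, where $e=\dim U_{1}$. By Lemma \ref{monoid}, $-[T_{U_{1}}]$ is a finite sum in $\tilde{K}_{0}(U_{1})$ of classes of the form $[M]+[M^{-1}]$ and $[M]-[M^{m}]$. We perform the corresponding constructions one after another, pulling back the line bundles at each step. The result is an admissible $U'\to U$ with $[T_{U'}]=0$ in $\tilde{K}_{0}(U')$. As $U'$ is affine, $T_{U'}$ is stably free.

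Choose a closed immersion $U'\subset\mathbb{A}^{r}$, with ideal $I$. The conormal module $I/I^{2}$ is stably free. After composing with a linear embedding of $\mathbb{A}^{r}$ in a larger affine space, we may assume that it is free, with a basis given by $f_{1},\dots,f_{c}\in I$. By Nakayama's lemma there is $g\in1+I$ with $gI\subset(f_{1},\dots,f_{c})$. Then $U'$ is isomorphic to the subscheme of $\mathbb{A}^{r+1}$ defined by $f_{1}=\dots=f_{c}=0$ and $zg=1$, where $z$ is the new coordinate.
\end{proof}

\subsection{A family of complete intersections}

We need a variant, at a puncture, of Kisin's local constancy theorem \cite{Ki}. We include a proof.

\begin{lem}\label{constancy}
Let $B$ be an open neighborhood of $0$ in $\mathbb{A}_{K}^{1}$, let $v:B\setminus\{0\}\to B$ be the inclusion, and let $\mathcal{G}$ be a lisse $\Ql$-sheaf on $B\setminus\{0\}$. There exist a finite extension $K'/K$, a non-zero $t\in B(K')$, and a $G_{K'}$-equivariant injection $(v_{*}\mathcal{G})_{\bar{0}}\hookrightarrow\mathcal{G}_{\bar{t}}$.
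\end{lem}

\begin{proof}
Choose a finite \'etale cover of $B\setminus\{0\}$ on which the monodromy group of $\mathcal{G}$ is pro-$l$. Let $C$ be the smooth curve obtained by adding to this cover one point $c$ above $0$. After extending $K$, we may assume that $c$ is rational. The stalk $(v_{*}\mathcal{G})_{\bar{0}}$ embeds equivariantly in the invariants of $\mathcal{G}$ under the local monodromy at $c$. So it is enough to embed these invariants in the stalk at another rational point of $C$.

By N\'eron smoothening \cite[3.1]{BLR}, $C$ has a model over $\OK$ on which $c$ extends to a section through the smooth locus. Let $R$ be the henselization of this model at the closed point of the section. It is a regular local ring with parameters $\varpi$ and $s$, where $\varpi$ is a uniformizer of $K$ and $s$ cuts out the section.

The pullback of $\mathcal{G}$ to $\mathrm{Spec}\,R[1/\varpi s]$ has pro-$l$ monodromy, so it is tamely ramified. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, it becomes constant over
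\[
R^{\mathrm{sh}}[\varpi^{1/l^{\infty}},s^{1/l^{\infty}}][1/\varpi s].
\]
It therefore corresponds to a representation $V$ of the Galois group $\Gamma$ of this cover. The inertia group along $s=0$ is a normal subgroup $J\simeq\mathbb{Z}_{l}(1)$ of $\Gamma$, and
\[
\Gamma/J=\mathrm{Gal}(K^{\mathrm{ur}}(\varpi^{1/l^{\infty}})/K).
\]
So the subsheaf corresponding to $V^{J}$ is pulled back from $\mathrm{Spec}\,K$, and the resulting representation of $G_{K}$ is the space of invariants at $c$. It embeds in the stalk of $\mathcal{G}$ at the $K$-point $s=\varpi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embedding}]
By Proposition \ref{ci}, we may assume that $U$ is the subscheme of $\mathbb{A}^{r}$ defined by $f_{1}=\dots=f_{c}=0$, with $c=r-n$. We then prove the statement with $d=0$.

Let $F_{i}(x_{0},\dots,x_{r})$ be the homogenization of $f_{i}$. Choose general forms $G_{i}$ with $\deg G_{i}=\deg F_{i}$, and a general quadratic form $Q$, in the same variables. Set
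\[
F_{i,t}=(1-t)F_{i}+tG_{i},\qquad Q_{t}=(1-t)x_{0}^{2}+tQ,
\]
and define
\[
Z_{t}=\{F_{1,t}=\dots=F_{c,t}=0,\ Q_{t}=y^{2}\}\subset\mathbb{P}^{r+1},\qquad W_{t}=Z_{t}\setminus\{y=0\}.
\]
By Bertini's theorem, $Z_{1}$ is smooth of dimension $n$. So there is an open neighborhood $B$ of $0$ in $\mathbb{A}^{1}$ such that $Z_{t}$ is smooth of dimension $n$ for all non-zero $t\in B$. The involution $\epsilon:y\mapsto-y$ acts on the whole family. In the affine chart $y=1$, it sends $x$ to $-x$, and $W_{0}$ lies in $\{x_{0}=\pm1\}$. Thus $W_{0}$ consists of two copies of $U$, exchanged by $\epsilon$. The $W_{t}$ are therefore the fibers of a smooth affine morphism $f:W\to B$ of relative dimension $n$.

Let $\mathcal{F}$ be the summand of $R^{n}f_{!}\Ql$ on which $\epsilon$ acts by $-1$. Then $\mathcal{F}_{\bar{0}}\simeq H_{c}^{n}(U)$. Since $\epsilon$ acts trivially on $Z_{t}\cap\{y=0\}$, we have
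\[
\mathcal{F}_{\bar{t}}\simeq H^{n}(Z_{t})^{\epsilon=-1}\quad\mbox{for }t\neq0,
\]
and $\mathcal{F}$ is lisse on $B\setminus\{0\}$.

We claim that $\mathcal{F}$ has no non-zero sections supported at $0$. Let $i$ be the inclusion of this point. Since $f$ is affine and $W$ is smooth of dimension $n+1$, Artin's vanishing theorem \cite[4.1.2]{BBD} says that $Rf_{!}\Ql[n+1]$ lies in perverse degrees $\geq0$. Hence $i^{!}Rf_{!}\Ql$ has no cohomology in degree $n$. The fibers of $f$ are smooth and affine, so $R^{k}f_{!}\Ql=0$ for $k<n$. Therefore
\[
H^{0}(i^{!}R^{n}f_{!}\Ql)=H^{n}(i^{!}Rf_{!}\Ql)=0,
\]
which proves the claim. It follows that $\mathcal{F}\to v_{*}v^{*}\mathcal{F}$ is injective, and Lemma \ref{constancy} gives $H_{c}^{n}(U)\hookrightarrow H^{n}(Z_{t})$ for a suitable $K'$ and $t$.
\end{proof}

\section{Nearby cycles for isolated singularities}

Let $\mathcal{X}$ be as in Theorem \ref{main}. Let $\Sigma\subset Y$ be the finite set where it is not smooth, and set $Y^{0}=Y\setminus\Sigma$. For $i>n$ we have
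\begin{equation}
H^{i}(Y)\simeq H_{c}^{i}(Y^{0})\simeq IH^{i}(Y),\label{IH}
\end{equation}
where $IH^{i}$ denotes intersection cohomology. By theorems of Gabber, $IH^{i}(Y)$ is pure of weight $i$ \cite[5.3]{BBD}, and the characteristic polynomial of Frobenius on it has integer coefficients which do not depend on $l$ \cite{F}.

\begin{lem}\label{specialization}
The specialization map $H^{i}(Y)\to H^{i}(X)$ is surjective for $i=n+1$ and bijective for $i>n+1$.
\end{lem}

\begin{proof}
We have $H^{i}(X)=H^{i}(Y,R\psi\Ql)$. The cone of $\Ql\to R\psi\Ql$ is supported on $\Sigma$. It lies in degrees at most $n$, since $R\psi\Ql[n]$ is perverse \cite[4.4]{BBD}. The lemma follows from the long exact sequence.
\end{proof}

Fix a projective embedding of $\mathcal{X}$. After an unramified extension of $K$, we can find a hyperplane over $\mathbb{F}$ which avoids $\Sigma$ and is transverse to $Y^{0}$. Any lift of it cuts out a divisor $\mathcal{D}\subset\mathcal{X}$ which is smooth over $\OK$. Let $D$ and $D_{s}$ be its generic and special fibers, and let $U=X\setminus D$. By the weak Lefschetz theorem, $H^{n-1}(X)$ embeds in $H^{n-1}(D)$. We regard
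\[
A=H^{n-1}(D)/H^{n-1}(X)
\]
as a subrepresentation of $H_{c}^{n}(U)$ through the boundary map.

\begin{prop}\label{image of N}
The intersection of $A(-1)$ with the image of $N:H_{c}^{n}(U)\to H_{c}^{n}(U)(-1)$ has dimension at most $\delta$.
\end{prop}

\begin{proof}
Let $u$ denote the inclusion of the complement of $\mathcal{D}$, and consider the exact sequence
\[
0\to u_{!}\Ql\to\Ql\to\Ql|_{\mathcal{D}}\to0
\]
of sheaves on $\mathcal{X}$. Away from $\Sigma$, the last two terms are locally acyclic over $\OK$, and so is the first. Hence, over $Y^{0}$, the nearby cycles of each term are its restriction to the special fiber, with trivial action of inertia. Taking cohomology on $Y$ and restricting to $Y^{0}$, we get a $G_{K}$-equivariant commutative diagram with exact rows
\[
\xymatrix{H^{n-1}(X)\ar[r]\ar[d] & H^{n-1}(D)\ar[r]\ar[d]^{\simeq} & H_{c}^{n}(U)\ar[d]^{\rho}\\
H^{n-1}(Y^{0})\ar[r] & H^{n-1}(D_{s})\ar[r] & H^{n}(Y^{0},u_{!}\Ql).}
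\]
Inertia acts trivially on the bottom row, so $\rho\circ N=0$. It is therefore enough to bound the dimension of $A\cap\ker\rho$. By the diagram, this space is the image of $H^{n-1}(Y^{0})$ in $A$. The left vertical map is injective, because the first map in the top row is. So
\[
\dim(A\cap\ker\rho)\leq\dim H^{n-1}(Y^{0})-\dim H^{n-1}(X).
\]
By Poincar\'e duality on $Y^{0}$ and on $X$, together with (\ref{IH}), the right side equals $\delta$.
\end{proof}

\section{Proof of the main theorems}

We first record what Corollary \ref{affine} says about a projective variety.

\begin{prop}\label{detection}
Let $X/K$ be smooth and projective of pure dimension $n\geq1$. Let $D$ be a smooth ample divisor such that $H^{n}(D)$ is pure of weight $n$, and let $A=H^{n-1}(D)/H^{n-1}(X)$. For every $j\geq1$, lifting to $H_{c}^{n}(X\setminus D)$ and applying $N^{j}$ defines a $W_{K}$-equivariant injection
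\[
\Def_{j}^{n}(H^{n}(X))\hookrightarrow(A_{n-j}/N^{j}A_{n+j})(-j).
\]
\end{prop}

\begin{proof}
The variety $X\setminus D$ is smooth and affine. By Corollary \ref{affine}, we may apply Lemma \ref{extension} to the exact sequence
\[
0\to A\to H_{c}^{n}(X\setminus D)\to H^{n}(X)\to H^{n}(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisors}]
For $i<n$, the weak and hard Lefschetz theorems exhibit $H^{i}(X)$ as a direct summand of $H^{i}(D_{1})$, so it is pure of weight $i$. The case $i>n$ follows by duality.

Suppose that $\Def_{j}^{n}(H^{n}(X))\neq0$ for some $j\geq1$, and let $\sigma(-j)$ be an irreducible constituent of it. Each $A_{a}=H^{n-1}(D_{a})/H^{n-1}(X)$ is a direct summand of $H^{n-1}(D_{a})$, so it is pure of weight $n-1$. By Proposition \ref{detection} and Lemma \ref{strings}, $\mathrm{Sp}_{j}(\sigma)$ is a direct summand of $A_{a}^{F-ss}$ for every $a$. This contradicts the second hypothesis, so $H^{n}(X)$ is pure of weight $n$.
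\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{specialization}, $\delta\geq0$. The Betti numbers of $X$ do not depend on $l$, since $K$ has characteristic zero, and $\dim H^{n+1}(Y)$ does not depend on $l$ by (\ref{IH}). For $i>n$, $H^{i}(X)$ is a quotient of $IH^{i}(Y)$, so it is unramified and pure of weight $i$. The case $i<n$ follows by duality. This proves the first part.

For the second part, we may extend $K$ and choose $\mathcal{D}$ as in Section 4. Since $D$ has good reduction, Proposition \ref{detection} applies, and $A=A_{n-1}$. For $j\geq2$, the target of the injection is zero. For $j=1$, we get an injection of $\Def_{1}^{n}(H^{n}(X))$ into $A(-1)$ which, by construction, lands in the image of $N$ on $H_{c}^{n}(U)$. By Proposition \ref{image of N},
\[
\dim\Def_{1}^{n}(H^{n}(X))\leq\delta.
\]

Now assume that $\delta=0$. The first two parts show that $H^{i}(X)$ is pure of weight $i$ for all $i$ and all $l\neq p$. For $i>n$ we have $H^{i}(X)\simeq IH^{i}(Y)$. By Gabber's theorem and duality, the trace of each $g\in W_{K}$ on $H^{i}(X)$ is rational and independent of $l$ whenever $i\neq n$.

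Let $W_{K}^{+}\subset W_{K}$ be the set of elements which induce a non-negative power of geometric Frobenius. By a theorem of Ochiai \cite{O}, for $g\in W_{K}^{+}$ the sum $\sum_{i}(-1)^{i}\mathrm{tr}(g\mid H^{i}(X))$ is an integer independent of $l$. So the trace of such a $g$ on $H^{n}(X)$ is also rational and independent of $l$. In any finite-dimensional representation, $W_{K}^{+}$ and $W_{K}$ span the same algebra, so these traces determine the semisimplification of $\iota_{l}H^{i}(X)$ as a representation of $W_{K}$. Finally, a pure Frobenius-semisimple Weil-Deligne representation is determined up to isomorphism by its underlying representation of $W_{K}$ \cite[Lemma 1.4]{TY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{special fiber}]
The restriction $H^{n-1}(Y)\to H^{n-1}(Y^{0})$ factors through $H^{n-1}(Y,R\psi\Ql)=H^{n-1}(X)$. If it is surjective, then $\delta\leq0$ by duality, and so $\delta=0$.

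Its cokernel is a quotient of $H^{n-1}(Y^{0})$, which has weight $n-1$ by (\ref{IH}) and duality. The cokernel also embeds in $H_{\Sigma}^{n}(Y)$. So it vanishes under the first assumption.

Under the second assumption, represent a multiple of the ample class over $\bar{\mathbb{F}}$ by a smooth divisor contained in $Y^{0}$. The cup product is then restriction to this divisor followed by the Gysin map, so it factors through $H^{n-1}(Y^{0})$. This space has the same dimension as $H^{n+1}(Y)$, so the restriction to $Y^{0}$ is surjective.
\end{proof}

\begin{rem}
When $\delta>0$, the argument confines a possible failure of purity to a space of dimension at most $\delta$ in weight $n+1$, but it does not show that this space is zero. The reason is that the vanishing of $\Def_{1}^{n}$ passes to subrepresentations and not to quotients, while the primitive cohomology of $X$ is a quotient of $H_{c}^{n}(U)$.
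\end{rem}

\begin{thebibliography}{SGA1}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[C]{C} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012), 2311--2413.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IHES 83 (1996), 51--93.

\bibitem[D]{D} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

\bibitem[EK]{EK} H.~Esnault and M.~Kerz, \emph{Semistable Lefschetz pencils}, arXiv:2311.15886.

\bibitem[F]{F} K.~Fujiwara, \emph{Independence of $l$ for intersection cohomology (after Gabber)}, Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math. 36 (2002), 145--151.

\bibitem[It1]{It1} T.~Ito, \emph{Weight-monodromy conjecture for certain threefolds in mixed characteristic}, Int. Math. Res. Not. (2004), no.~2, 69--87.

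\bibitem[It2]{It2} T.~Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. 159 (2005), 607--656.

\bibitem[IZ]{IZ} K.~Ito and H.~Zou, \emph{Semisimplicity, purity and Mumford-Tate conjecture for hyper-K\"ahler varieties}, arXiv:2610.07890.

\bibitem[Ki]{Ki} M.~Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999), 569--593.

\bibitem[Na]{Na} Y.~Nakkajima, \emph{A wide class of new examples where the monodromy-weight conjecture holds}, arXiv:2612.24613.

\bibitem[O]{O} T.~Ochiai, \emph{$l$-independence of the trace of monodromy}, Math. Ann. 315 (1999), 321--340.

\bibitem[RZ]{RZ} M.~Rapoport and T.~Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. 68 (1982), 21--101.

\bibitem[Sa]{MS} M.~Saito, \emph{Monodromy filtration and positivity}, arXiv:math/0006162.

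\bibitem[Sch]{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IHES 116 (2012), 245--313.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[TY]{TY} R.~Taylor and T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. 20 (2007), 467--493.

\end{thebibliography}

\end{document}
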